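\documentclass[onecolumn,prd]{revtex4}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\begin{document}
\title{Wave maps on a wormhole without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corotational wave maps from a wormhole spacetime into the three-sphere are known to relax to the harmonic map of their degree. We determine what becomes of this result in degree one when the symmetry is dropped. We first show that the harmonic map has exactly three unstable modes and three zero modes. We then prove that, near smooth corotational data of any size, the basin of attraction of the rotated harmonic maps is a submanifold of codimension three in the space of all data. Solutions starting on it are global and approach a slowly rotating harmonic map uniformly in space. No other nearby solution does so, even along a sequence of times.
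\end{abstract}

\maketitle

\section{Introduction}
A static solution that attracts all symmetric solutions of a dispersive equation need not attract their non-symmetric neighbours. Breaking the symmetry may release unstable modes, set the soliton in motion, and excite waves that linger near trapped light rays. For an energy-supercritical equation it also puts global regularity in doubt. Wave maps on a wormhole provide a simple example in which all of these occur.

The model was introduced by Bizo\'n and Kahl \cite{bk} as a geometric counterpart of wave maps outside a ball \cite{bcm,kls}. They found one equivariant harmonic map in each degree, proved its linear stability under equivariant perturbations, and conjectured that it attracts all equivariant solutions of that degree. Rodriguez proved this soliton resolution in the energy space, first for corotational maps \cite{r1} and then in every equivariance class \cite{r2}. A two-dimensional version was studied in \cite{bjm}. All these works concern a scalar equation in one space dimension.

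Here we extend the degree-one case of Rodriguez's theorem, for smooth data, to the full system in $3+1$ dimensions. The corotational data have infinite codimension in the phase space. We show that each of them, however large, lies on a manifold of codimension three whose points evolve into global solutions converging to the set of rotations of the harmonic map. The codimension is optimal: no nearby solution off this manifold converges to that set.

The closest results without symmetry that we know of concern small perturbations of the catenoid \cite{los,os} and the defocusing energy-critical wave equation with a potential \cite{jlsx}. From \cite{jlsx} we take the idea that an ejected solution radiates too much energy to return. Our main estimate follows the strategy of Metcalfe, Sterbenz, and Tataru \cite{mst}, who bound the local energy by the energies at both ends of a time interval and treat high, medium, and low frequencies separately. Their hypotheses fail here in two ways, because the throat traps light rays and the rotations produce eigenfunctions at zero frequency. We handle the trapping with multipliers of Morawetz type \cite{mor} and the constraint on the map (see \cite{dhrt} for small nonlinear waves in the presence of trapping). The zero modes are controlled by a nonlinear effect, the dipole radiation of a spinning harmonic map. This is a zero-frequency relative of the radiation damping in \cite{sw}.

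Section~II describes the model and Section~III its linear perturbations. The theorem is stated in Section~IV. The main estimate is derived in Section~V and the proof is completed in Section~VI. Section~VII shows that the time-dependent rotation in the theorem is a real effect.

\section{Setup}
We scale the radius of the throat to one. The domain is then $\R\times\Sigma$, where $\Sigma=\R\times S^2$, with the metric
\[
-dt^2+dr^2+\rho^2d\omega^2,\qquad \rho=\sqrt{1+r^2}.
\]
A map $X=(X^0,\vec X)$ with values in $S^3\subset\R\times\R^3$ is a wave map if
\begin{equation}\label{wm}
\Box X=\lambda X,\qquad \Box=\partial_t^2-\Delta,\qquad \lambda=|\nabla X|^2-|X_t|^2 .
\end{equation}
We write $\partial X=(X_t,\nabla X)$. Integrals over $\Sigma$ are taken with the measure $\rho^2dr\,d\omega$ unless another one is displayed, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|_2$ refer to $L^2(\Sigma)$. The energy $E=\frac12\|\partial X\|_2^2$ is conserved, and $E_I$ is the part of it contained in $I\subset\Sigma$. We shall often use the identity
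\begin{equation}\label{1d}
\rho\,\Box y=\phi_{tt}-\phi_{rr}-\rho^{-2}\Delta_\omega\phi+\rho^{-4}\phi,\qquad \phi=\rho y,
\end{equation}
and Hardy's inequality on $I=\{|r|\le L\}$,
\begin{equation}\label{hardy}
\int_I\rho^{-2}|f|^2\le4\int_I|f_r|^2+2\,\mathrm{tr}_I(f),\qquad \mathrm{tr}_I(f)=L\int_{|r|=L}|f|^2d\omega .
\end{equation}
We put $\|f\|_I^2=\int_I(|\nabla f|^2+\rho^{-2}|f|^2)$ and say that $f$ has finite energy if $\|f\|_\Sigma<\infty$. For such $f$, \eqref{hardy} holds on $\Sigma$ with $\mathrm{tr}_\Sigma=0$.

For corotational maps $X=(\cos\psi,\sin\psi\,\omega)$, Eq.~\eqref{wm} becomes
\begin{equation}\label{corot}
\psi_{tt}=\psi_{rr}+2r\rho^{-2}\psi_r-\rho^{-2}\sin2\psi .
\end{equation}
This is the case $\ell=1$ of \cite{bk}. Degree one means that $\psi(-\infty)=0$ and $\psi(\infty)=\pi$. We use two facts from \cite{r1}, Proposition~2.1 and Theorem~1.1.

First, Eq.~\eqref{corot} has a unique static solution $U$ of degree one. It satisfies $U'>0$, $U(r)+U(-r)=\pi$, and
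\begin{equation}\label{tailU}
\sin U=\alpha r^{-2}+O(r^{-4})\quad\text{as }|r|\to\infty,\qquad \alpha>0,
\end{equation}
and this expansion may be differentiated. Second, every finite-energy solution of degree one is global and
\begin{equation}\label{rod}
\psi=U+\psi_L+o(1)\quad\text{as }t\to\infty .
\end{equation}
Here $\psi_L$ is a finite-energy solution of the linearization of \eqref{corot} at zero, and the remainder is measured in the norm $\|\partial\,\cdot\|_2$.

Let $Q=(\cos U,\sin U\,\omega)$ and $\lambda_0=|\nabla Q|^2=U'^2+2\rho^{-2}\sin^2U$. Then $(\Delta+\lambda_0)Q=0$ and $\lambda_0=O(\rho^{-6})$. The group $SO(3)$ acts on the last three components of $\R^4$. We call the set of harmonic maps $\{RQ:R\in SO(3)\}$ the \emph{orbit}.

\section{Linear perturbations}
Let $P=1-Q\otimes Q$. A field $w$ is called tangent if $Q\cdot w=0$. Linear perturbations of $Q$ are tangent and obey $w_{tt}+\cL w=0$, where
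\begin{equation}\label{jacobi}
\cL w=-P(\Delta+\lambda_0)w=-(\Delta+\lambda_0)w-2(\nabla Q\cdot\nabla w)Q .
\end{equation}
The quadratic form of $\cL$ is $q=q_\Sigma$, where $q_I(w)=\int_I(|\nabla w|^2-\lambda_0|w|^2)$. A basis $A_1,A_2,A_3$ of $so(3)$ gives three zero modes $\zeta_i=A_iQ$, which are square integrable by \eqref{tailU}.

\begin{prop}\label{spec}
The operator $\cL$ has a single negative eigenvalue $-\kappa^2$, of multiplicity three. Its orthonormal eigenfields $e=(e_1,e_2,e_3)$ decay exponentially and are orthogonal to $RQ$ and $AQ$ for all $R\in SO(3)$, $A\in so(3)$. If $w$ is tangent, has finite energy, and $\langle w,e\rangle=0$, then $q(w)\ge0$, with equality only on the span of the $\zeta_i$.
\end{prop}

\begin{proof}
Write $w=g\,(-\sin U,\cos U\,\omega)+(0,\xi)$ with $\xi$ tangent to $S^2$. Differentiating and integrating by parts on the sphere, we find
\begin{align*}
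q(w)=\int\big[&\rho^2g_r^2+|\nabla_\omega g|^2+2\cos2U\,g^2+4\cos U\,g\,\mathrm{div}\,\xi\\
&+\rho^2|\xi_r|^2+(\mathrm{div}\,\xi)^2+(\mathrm{curl}\,\xi)^2-\rho^2\lambda_0|\xi|^2\big]dr\,d\omega .
\end{align*}
Let $Y_{jm}$ be real orthonormal spherical harmonics and $\Lambda=j(j+1)$. Expand $g$ in the $Y_{jm}$, and $\xi$ in $\Lambda^{-1/2}\nabla_\omega Y_{jm}$ and $\Lambda^{-1/2}\omega\times\nabla_\omega Y_{jm}$. Call the coefficients $g(r),p(r),\tilde p(r)$. The pair $(j,m)$ contributes
\begin{equation}\label{sector}
\mathfrak a(g)+\mathfrak b(p)+\mathfrak b(\tilde p)+\int\big[\Lambda g^2-4\sqrt\Lambda\cos U\,gp+(\Lambda-2)(p^2+\tilde p^2)\big]dr
\end{equation}
to $q$, with $p,\tilde p$ absent for $j=0$, where
\[
\mathfrak a(g)=\int(\rho^2g'^2+2\cos2U\,g^2)\,dr,\qquad \mathfrak b(p)=\int(\rho^2p'^2+(2-\rho^2\lambda_0)p^2)\,dr .
\]
As observed in \cite{bk}, differentiating the static equation gives a positive solution $g_0=\rho U'$ of $(\rho^2g_0')'=(2\cos2U-\rho^{-2})g_0$. Likewise, $\sin U$ is a positive solution of the Euler equation of $\mathfrak b$. Hence
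\[
\mathfrak a(g)\ge\int\rho^{-2}g^2dr,\qquad \mathfrak b(p)=\int\rho^2\sin^2U\,\big[(p/\sin U)'\big]^2dr .
\]
So \eqref{sector} is positive definite for $j=0$. The same is true for $j\ge2$, because then $\Lambda-2\ge4$.

For $j=1$ the component $\tilde p$ decouples, and its only null direction $\tilde p=\sin U$ gives the $\zeta_i$. The form in $(g,p)$ is negative at $p=\sin U$, $g=c\sin2U$ for small $c>0$. On the subspace $p(0)=0$ we may substitute $p=\sqrt2\,s\cos U$. Since $(\Delta+\lambda_0)\cos U=0$, the form becomes
\[
\int\big[\rho^2g'^2+2\rho^2\cos^2U\,s'^2+4\cos^2U\,(g-s)^2\big]dr ,
\]
which is positive definite. This subspace has codimension one. Therefore, for each of the three values of $m$, the form in $(g,p)$ has index one and no kernel.

The three negative eigenvalues coincide by symmetry. The radial operators have the form $-\partial_r^2+O(\rho^{-2})$ when acting on $\rho(g,p,\tilde p)$, which gives the exponential decay. Finally, $e_i^0$ is odd and $\vec e_i$ is even in $\omega$, whereas $RQ$ and $AQ$ have the opposite parities.
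\end{proof}

Fix a smooth function $\chi(r)\ge0$ supported in $|r|<1$ such that $\int\chi\,\vec Q\otimes\vec Q$ is the identity matrix. Put $k(v)=(\langle v,\chi\zeta_i\rangle)_{i=1,2,3}$.

\begin{lem}\label{coer}
For each $\theta>0$ there is $C$ such that, for $I=\{|r|\le L\}$ with $C\le L\le\infty$ and all $v:I\to\R^4$ with $\|v\|_I<\infty$,
\[
C^{-1}\|v\|_I^2\le q_I(v)+\theta|k(v)|^2+C\Big(\Big|\int_Iv\cdot e\Big|^2+\mathrm{tr}_I(v)+\int_I\rho^{-2}(Q\cdot v)^2\Big).
\]
\end{lem}

\begin{proof}
Otherwise take counterexamples $v_n$ with $C=n$ and $\|v_n\|_{I_n}=1$. The last three terms tend to zero, so a local weak limit $v$ is tangent, has finite energy, and is orthogonal to $e$. The integrals $\int_{I_n}\lambda_0|v_n|^2$ converge to $\int\lambda_0|v|^2$. Thus $q(v)+\theta|k(v)|^2\le0$, and $v=0$ by Proposition~\ref{spec}. It follows that $\int_{I_n}|\nabla v_n|^2\to0$, which contradicts \eqref{hardy}.
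\end{proof}

\section{Initial value problem}
Let $\Omega_1,\Omega_2,\Omega_3$ be the rotation vector fields on $S^2$, and fix $N\ge10$. The phase space $\cP=\cP_N$ consists of the pairs $(X_0,X_1)$ such that $|X_0|=1$, $X_0\cdot X_1=0$, $X_0-Q$ has finite energy, and
\[
\|(X_0,X_1)\|_{\cP}=\sum_{i+|\beta|\le N}\big(\|\nabla\partial_r^i\Omega^\beta X_0\|_2+\|\partial_r^i\Omega^\beta X_1\|_2\big)<\infty .
\]
We write $X[t]=(X(t),X_t(t))$. By the usual energy method, Eq.~\eqref{wm} is locally well posed in $\cP$, the flow is Lipschitz on bounded sets for short times, and a solution continues as long as its norm stays bounded. By a submanifold of codimension three we mean a set which, in suitable continuous local coordinates, is the graph of a continuous $\R^3$-valued function.

\begin{thm}
Let $X_*$ be a corotational solution of degree one, of any size, whose initial data belong to $\cP_n$ for every $n$. There are a neighbourhood $\cU$ of $X_*[0]$ in $\cP$ and a submanifold $\cW\subset\cU$ of codimension three, containing all corotational data in $\cU$, with the following properties.

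\textup{(a)} If $X[0]\in\cW$, the solution exists for all $t\ge0$ and is bounded in $\cP$. There are rotations $R(t)$, defined for $t\ge T_0$, such that $u=X-R(t)Q$ satisfies
\begin{gather}
\lim_{t\to\infty}\ \sup_\Sigma\big(|u|+|\nabla u|+|X_t|\big)=0,\label{conv}\\
\int_{T_0}^\infty\big(|R'|^4+|R''|^2+\|\rho^{-3/5}\partial u\|_2^2+\|\rho^{-8/5}u\|_2^2\big)\,dt<\infty .\label{decay}
\end{gather}

\textup{(b)} If $X[0]\in\cU\setminus\cW$, then either the solution breaks down in finite time, or there is no sequence $t_n\to\infty$ along which $X(t_n)$ converges in $L^2_{\rm loc}$ to a point of the orbit.
\end{thm}

In case (a) the proof also gives $R'\to0$. By \eqref{tailU} and \eqref{conv}, $X-R(s)Q$ therefore tends to zero uniformly on the hyperboloids $t=s+\rho$, which is the form of convergence considered in \cite{bk}.

We now fix the notation for the proof. Let $\Gamma$ stand for any of $\partial_t,\Omega_1,\Omega_2,\Omega_3$. These fields commute with $\Box$. Identify $\nabla f$ with $(f_r,\rho^{-1}\Omega_if)$ and set
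\[
|f|_k(t,r)=\sum_{|\beta|\le k}\|\Gamma^\beta f(t,r,\cdot)\|_{L^2(S^2)},\qquad E_k(t)=\big\||\partial X|_k\big\|_2 .
\]
For functions vanishing at infinity, integration in $r$ gives
\begin{equation}\label{sob}
|f|_0\lesssim\rho^{-1/2}\|f_r\|_2,\qquad |f|_0\lesssim\rho^{-1}(\|f\|_2+\|f_r\|_2),
\end{equation}
where the norms need only be taken over the part of the end beyond $r$. Hence a bound on $\|X[t]\|_\cP$ implies
\begin{equation}\label{point}
|X-Q|_N\lesssim\rho^{-1/2},\qquad|\partial X|_{N-1}\lesssim\rho^{-1}.
\end{equation}

When $X(t)$ is close to the orbit in $|r|\le1$, we define $R(t)\in SO(3)$ to be the orthogonal factor in the polar decomposition of $M(t)=\int\chi\,\vec X\otimes\vec Q$. We write
\[
X=RQ+u,\qquad v=R^{-1}u,\qquad\nu=\lambda-\lambda_0 .
\]
The matrix $R^{-1}M$ is symmetric, so $k(v)=0$. The constraint $|X|=1$ reads $Q\cdot v=-\frac12|v|^2$, and Eq.~\eqref{wm} takes the form
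\begin{equation}\label{ueq}
\Box u=\lambda_0u+\nu X-R''\vec Q,\qquad \nu=2R\nabla Q\cdot\nabla u+|\nabla u|^2-|R'\vec Q+u_t|^2 .
\end{equation}

\section{Dissipation by dispersion}
In this section $X$ is a solution in $\cP$ on $[0,T]$, with $T\ge1$, such that
\begin{equation}\label{H}
|u|_N\le\varepsilon\rho^{-2/5},\qquad|\partial u|_{N-1}\le\varepsilon\rho^{-9/10},\qquad\sum_{k=1}^N|R^{(k)}|\le\varepsilon .
\end{equation}
These rates are weaker than \eqref{point}, so large radiation is allowed provided that it is far from the throat.

Let $\|\cdot\|$ be the norm of $L^2([0,T]\times\Sigma)$ and $\|\cdot\|_{(L)}$ its restriction to $|r|\le L$. We introduce a density of lower order and a density of top order, the latter degenerate at the throat:
\[
\sigma=|\partial u|_{N-1}+\rho^{-1}|u|_N+\rho^{-2}\sum_{k=2}^{N+1}|R^{(k)}|,\qquad D=|u_r|_N+|r|\rho^{-1}|\partial u|_N .
\]
With $K=1+E_N(0)$ we put
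\[
\cM=K+\sup_{[0,T]}E_N+\|\rho^{-3/5}(\sigma+D)\|,\qquad \cN=K+\|\rho^{-7/10}\sigma\| .
\]
Both quantities are finite, and $E_0(t)\lesssim K$ by conservation of energy.

\begin{prop}\label{main}
There are $\varepsilon_0>0$ and $C$, depending only on $N$, such that \eqref{H} with $\varepsilon\le\varepsilon_0$ implies $\cM\le CK$.
\end{prop}

We shall prove that $\cM\lesssim\cN$, and then that $\cN$ is bounded by a multiple of $K$ plus a small multiple of $\cM$. The notation $f=O(\sigma)$ means $|f|_0\lesssim\sigma$.

\subsection{Source terms}
Differentiating $R^TR=1$ twice gives
\begin{equation}\label{centri}
|R'|^2\lesssim|R''| .
\end{equation}
Next, $M''=\int\chi\,[(\Delta+\lambda_0)\vec u+\nu\vec X]\otimes\vec Q$. We move $\Delta$ onto $\chi\vec Q$ and differentiate $N-1$ more times. Since $R$ is a smooth function of $M$, the chain rule and \eqref{centri} yield
\begin{equation}\label{Rtop}
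|R^{(N+1)}|\lesssim\sum_{k=2}^N|R^{(k)}|+\big\||u|_N+|\partial u|_{N-1}\big\|_{L^2(|r|\le1)}\lesssim\varepsilon .
\end{equation}
We estimate a product on $S^2$ by placing the factors with fewer derivatives in $L^\infty$, at the cost of two more fields $\Omega_i$. From \eqref{ueq}--\eqref{Rtop} we get
\begin{equation}\label{nu}
|\nu|_{N-1}\lesssim\rho^{-9/10}\sigma,\qquad|\nu|_N\lesssim\rho^{-9/10}(\sigma+|\partial u|_N),\qquad|\vec X|_N+|\Gamma X|_{N-1}\lesssim\rho^{-2/5}.
\end{equation}

\subsection{Monopole and dipole waves}
We work on the end $r\ge1$; the other end is treated in the same way. Let $[f](r)$ be the norm of $f(\cdot,r,\cdot)$ in $L^2([0,T]\times S^2)$. Suppose that $(\partial_t\pm\partial_r)p=f$. Following the characteristics from radius $r$ outwards until they reach $t=0$ or $t=T$, we obtain
\begin{equation}\label{transport}
[p](r)\le\sum_{t\in\{0,T\}}\|p(t)\|_{L^2((r,\infty)\times S^2,\,dr\,d\omega)}+\int_r^\infty[f]\,dr' .
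\end{equation}
If $f=O(\rho^{-3/10}\sigma)$, the last integral is $O(r^{-1/10}\cN)$ by the Cauchy--Schwarz inequality.

Let $\Pi_l$ project each Cartesian component onto the spherical harmonics of degree $l$, and let $\phi_l=\rho\,\Pi_l\vec u$ for $l=0,1$. By \eqref{1d}, \eqref{tailU}, \eqref{ueq}, and \eqref{nu},
\begin{equation}\label{dipole}
\partial_t^2\phi_l=\Big(\partial_r-\frac lr\Big)Z_l-\frac{l\alpha}{r}R''\omega+f_l,\qquad Z_l=\Big(\partial_r+\frac lr\Big)\phi_l,\qquad f_l=O(\rho^{-3/10}\sigma).
\end{equation}
The term containing $R''$ is not integrable in $r$. It is removed by the operator
\[
S_lf=f-l\int_r^\infty f(r')\,\frac{dr'}{r'},
\]
which is bounded on $L^1(L,\infty)$ and $L^2(L,\infty)$ uniformly in $L$. Indeed, $S_1r^{-1}=0$, while $S_l(\partial_r-l/r)=\partial_r$ and $\partial_rS_l=\partial_r+l/r$. Thus $H_l=S_l\partial_t\phi_l$ satisfies
\[
(\partial_t\mp\partial_r)(H_l\pm Z_l)=S_lf_l .
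\]
At any time, the norms of $H_l$ and $Z_l$ in $L^2(dr\,d\omega)$ are $O(K)$. Hence \eqref{transport} gives
\begin{equation}\label{Z}
[Z_l](r)+[H_l](r)\lesssim K+r^{-1/10}\cN,\qquad l=0,1 .
\end{equation}

To recover $\phi_l$, integrate from $r=1$ the relations
\[
\partial_r\phi_0=Z_0,\qquad\partial_r(r\phi_1)=rZ_1,\qquad\partial_r\big(r(\partial_t\phi_1-H_1)\big)=-H_1,
\]
and note that $\partial_t\phi_0=H_0$. The traces at $r=1$ are $O(\cN)$, so $[\partial_t\phi_l]$, $[\partial_r\phi_l]$, and $[\phi_l/r]$ are $O(\cN)$ uniformly in $r$. The remaining component of $u$ is fixed by the constraint $(X^0+Q^0)u^0=-(2R\vec Q+\vec u)\cdot\vec u$, which gives $|\partial u^0|+\rho^{-1}|u^0|=O(\rho^{-2/5}\sigma)$ for $|r|\ge1$. Since $\rho^{-6/5}$ is integrable in $r$, we conclude that
\begin{equation}\label{low}
\big\|1_{|r|\ge1}\,\rho^{-3/5}\big(|\partial\Pi_{\le1}u|+\rho^{-1}|\Pi_{\le1}u|\big)\big\|\lesssim\cN .
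\end{equation}

\subsection{High frequencies}
Let $\cD$ be an operator of total order at most $N$ of one of the two types
\[
\partial_t^k\Omega^\beta\quad(k\ge2),\qquad\qquad\partial_t^k\Omega^\beta(\Delta_\omega+2)\quad(k\le1,\ |\beta|\ge1),
\]
and let $y=\cD X$. For the first type $y=\cD u+R^{(k)}\Omega^\beta\vec Q$, and for the second $y=\cD u$. So $y$ contains neither $R$ nor $R'$ linearly. We apply $\cD$ to $\Box X=\lambda_0X+\nu X$, and both $\cD$ and $\partial\cD$ to $|X|^2=1$. The Leibniz rule, \eqref{centri}, and \eqref{nu} give
\begin{equation}\label{yeq}
\Box y=(\cD\nu)X+F,\qquad F=O(\rho^{-13/10}\sigma),\qquad|X\cdot\partial y|+\rho^{-1}|X\cdot y|=O(\rho^{-2/5}\sigma).
\end{equation}
In $|r|\le1$ we also have
\begin{equation}\label{top}
\cD\nu=2\nabla X\cdot\nabla\cD u-2X_t\cdot\partial_t\cD u+O(\sigma),\qquad y_t=\partial_t\cD u+O(\sigma).
\end{equation}
The only source of top order is thus parallel to $X$, and the component of $\partial y$ along $X$ is of lower order. Put $\mathcal E_y=\sup_t\|\partial y\|_2^2$. The integral identities below involve only first derivatives of $y$ and are justified by approximation.

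\emph{Morawetz estimate.} For $0<\delta\le1$ let $m=\delta^{-1/2}(1+r^2/\delta^2)^{-3/10}$ and $f=\int_0^rm^2dr'$. The function $f$ is bounded uniformly in $\delta$. Multiplying \eqref{1d} by $f\phi_r+\frac12f'\phi$ gives
\begin{align}\label{mor}
&\int\Big(|(m\phi)_r|^2+\tfrac12m^2(\log m)''|\phi|^2+rf\rho^{-4}|\nabla_\omega\phi|^2\Big)dr\,d\omega\,dt\nonumber\\
&\quad=\int\rho\,(\Box y-\rho^{-4}y)\cdot\big(f\phi_r+\tfrac12f'\phi\big)dr\,d\omega\,dt-\Big[\int\phi_t\cdot\big(f\phi_r+\tfrac12f'\phi\big)dr\,d\omega\Big]_0^T .
\end{align}
We claim that the right side is at most $C\mathcal E_y+C_\delta\cN\cM$, with $C$ independent of $\delta$. For the boundary term this follows from Hardy's inequality and the bound $|y|_0\lesssim1$ in $|r|\le1$. For the other term we use \eqref{nu}, \eqref{yeq}, and $|f|\le C_\delta|r|/\rho$. They bound every contribution by the spacetime integral of $C_\delta\rho^{-13/10}\sigma(\sigma+D)$, except that of $f'(\cD\nu)(X\cdot y)$ near $r=0$. There we insert \eqref{top}, integrate once by parts, and use $\partial(X\cdot y)=O(\sigma)$. This proves the claim.

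The coefficient $(\log m)''=\frac35(r^2-\delta^2)(r^2+\delta^2)^{-2}$ is negative only in $|r|<\delta$, where $\phi=O(\sigma)$. To control $\phi_t$, multiply \eqref{1d} by $g(r)\phi$:
\begin{align}\label{lagr}
\int g|\phi_t|^2dr\,d\omega\,dt={}&\int\Big(g|\phi_r|^2+g\rho^{-2}|\nabla_\omega\phi|^2-\tfrac12g''|\phi|^2-g\rho\,(\Box y-\rho^{-4}y)\cdot\phi\Big)dr\,d\omega\,dt\nonumber\\
&+\Big[\int g\,\phi_t\cdot\phi\,dr\,d\omega\Big]_0^T .
\end{align}
Taking $\delta=1$ in \eqref{mor} and $g=r^2\rho^{-16/5}$ in \eqref{lagr}, we get
\begin{equation}\label{mor1}
\big\|\rho^{-3/5}\big(|y_r|+\rho^{-1}|y|+|r|\rho^{-1}|\partial y|\big)\big\|^2\lesssim\mathcal E_y+\cN\cM .
\end{equation}
Now let $\delta$ be small. In $|r|\le4\delta$ we have $m^2\gtrsim\delta^{-1}$ and $rf\gtrsim r^2/\delta$. Take $g$ equal to $r^2$ in $|r|\le2\delta$, cut off to $|r|\le4\delta$, and sum over $\cD$. These operators control all $\Gamma^\beta u$ with $|\beta|\le N$, except the part $\Pi_{\le1}$ of those with at most one time derivative, and the first derivatives of that part are $O(\sigma)$. Hence
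\begin{equation}\label{mor2}
\|D\|_{(2\delta)}^2\le C\delta\cM^2+C_\delta\cN\cM .
\end{equation}

\emph{Energy estimate.} We have to bound the integral of $(\cD\nu)(X\cdot y_t)+F\cdot y_t$ over $[0,t]\times\Sigma$. Split it by a cutoff $\chi_0(r/\delta)$ that equals one for $|r|\le\delta$ and vanishes for $|r|\ge2\delta$. The outer part is at most $C_\delta\cN\cM$.

In the inner part, expand $F$ and $X\cdot y_t$ as in the derivation of \eqref{yeq}, and write each monomial as $cz$. If the monomial contains $u$, let $z$ be its factor of highest order. This is either $\Gamma^\beta u$ with $|\beta|\le N$ or $\partial_r\Gamma^\beta u$ with $|\beta|<N$. Otherwise let $z$ be an entry of $R^{(k)}$ with $2\le k\le N$, or a product of two entries of $R'$. In all cases $z=O(\sigma)$. The other factors contain at most $N/2+1$ derivatives of $u$, so $c$ is bounded in $C^1$ by \eqref{H}, \eqref{Rtop}, and Eq.~\eqref{ueq} solved for $u_{rr}$.

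By \eqref{top}, up to $O(\cN\cM)$ we are left with integrals
\[
\int\chi_0\,cz\,\Gamma\cD u\;dr\,d\omega\,dt .
\]
If $z$ is not of the form $\Gamma^\beta u$, then $\Gamma z=O(\sigma+D)$, and integrating $\Gamma$ by parts gives $O(\cN\cM)$. If $z=\Gamma^\beta u$, we insert $1=\partial_rr$ and integrate by parts, first in $r$ and then along $\Gamma$. Up to boundary terms of size $O(\cM)$, the result is
\[
\int r\big[\Gamma(\chi_0cz)\,\partial_r\cD u-\partial_r(\chi_0cz)\,\Gamma\cD u\big]dr\,d\omega\,dt .
\]
Each extra $\Gamma$ now comes with a factor $r$, so this is bounded by $C\|D\|_{(2\delta)}^2+C_\delta\cN\cM$. By \eqref{mor2},
\begin{equation}\label{en}
\mathcal E_y\le C\delta\cM^2+C_\delta\cN\cM .
\end{equation}

The estimates \eqref{mor1} and \eqref{en} cover all terms of $\cM$ that are not already in $\cN$, except the part $\Pi_{\le1}$ with at most one time derivative. With no time derivative, that part is bounded by \eqref{low} and $E_0\lesssim K$. With one, it is bounded by interpolation between zero and two time derivatives, since $T\ge1$. Therefore $\cM^2\le C\delta\cM^2+C_\delta\cN\cM$. Fixing $\delta$ small, we obtain
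\begin{equation}\label{MN}
\cM\lesssim\cN .
\end{equation}

\subsection{Medium and low frequencies}
Call a quantity \emph{negligible} if for each $\theta>0$ it is at most $C_\theta K+\theta\cM$ once $\varepsilon$ is small enough in terms of $\theta$. Call a function negligible if $\|\cdot\|_{(L)}$ of it is negligible for every $L$. By \eqref{MN}, Proposition~\ref{main} follows if $\cN$ is negligible.

In this subsection the constants in $O(\varepsilon\sigma)$ may depend on the range of $r$. Such terms are negligible. So is $\sup E_3$, by interpolation between $E_0$ and $E_N$. Let $\vartheta(t)$ be a cutoff supported in $(0,T)$, with uniformly bounded derivatives, equal to one at distance at least one from the endpoints. By \eqref{H} and \eqref{Rtop}, inserting or differentiating $\vartheta$ changes the local norms below by at most a constant depending on the range of $r$.

\emph{Step 1: $X_{ttt}$ is negligible.} Let $w=PR^{-1}X_{ttt}$. The normal component
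\[
RQ\cdot X_{ttt}=-3X_t\cdot X_{tt}-u\cdot X_{ttt}
\]
and its gradient are $O(\varepsilon\sigma)$. Moreover $\Box X_{ttt}=\lambda_0X_{ttt}+\nu_{ttt}X+O(\varepsilon\sigma)$ and $PR^{-1}X=Pv$. Hence
\[
w_{tt}+\cL w=O(\varepsilon\sigma).
\]
Fix $L$ and expand $w$ as in Section~III. The harmonics with $j>j_0$ contribute at most $C_L\cM/j_0$ to $\|w\|_{(L)}$. Since $w=\partial_t(PR^{-1}X_{tt})+O(\varepsilon\sigma)$ and $X_{tt}=O(\sigma)$, the time frequencies $|\tau|\le\mu$ of $\vartheta w$ contribute at most $C_L(1+(\mu+\varepsilon)\cM)$.

For $j\le j_0$, the vector $\Phi=\rho(g,p,\tilde p)$ satisfies
\[
\Phi_{tt}-\Phi_{rr}+V_j(r)\Phi=O(\varepsilon\sigma),\qquad|V_j|\le C_{j_0}\rho^{-2}.
\]
Let $\hat\Phi$ be the Fourier transform of $\vartheta\Phi$ in $t$. For $|\tau|\ge\mu$, Gronwall's inequality bounds $(|\tau\hat\Phi|^2+|\hat\Phi_r|^2)^{1/2}$ on $[-L,r_1]$ by its value at $r_1$ plus the integral of the source. The constant is $\exp(C_{j_0}/\mu)$, which does not depend on $r_1$.

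It remains to estimate the data at a large radius $r_1$. By \eqref{1d} and \eqref{nu}, $\phi=\rho\,\Pi_{\le j_0+1}\vec X_{ttt}$ satisfies $\phi_{tt}-\phi_{rr}=O(C_{j_0}\rho^{-3/10}\sigma)$. So \eqref{transport} gives
\[
[\phi_t](r)+[\phi_r](r)\lesssim\sup E_3+C_{j_0}r^{-1/10}\cM .
\]
The vector $\Phi$ is a linear function of $R^{-1}\phi$ and $\rho\sin U\,X^0_{ttt}$. Its coefficients are bounded and their $r$-derivatives are $O(\rho^{-3})$. For any $L_1>L$ we can choose $r_1\in[L_1,L_1+1]$ with $[\rho\sigma](r_1)\lesssim L_1^{3/5}\cM$. Then
\[
[\Phi_t](r_1)+[\Phi_r](r_1)\lesssim[\phi_t](r_1)+[\phi_r](r_1)+(\varepsilon+L_1^{-2})L_1^{3/5}\cM .
\]
Altogether,
\[
\|w\|_{(L)}\le C_L(j_0^{-1}+\mu)\cM+C_{L,j_0,\mu}\big(\sup E_3+L_1^{-1/10}\cM\big)+C_{L,j_0,\mu,L_1}(1+\varepsilon\cM).
\]
Choosing first $j_0$ and $\mu$, then $L_1$, and finally $\varepsilon$ proves the assertion.

\emph{Step 2: $u_{tt}$ is negligible.} The matrix $M'''$ is an integral of $X_{ttt}$ over $|r|\le1$. By the chain rule and \eqref{centri}, $R'''$ is therefore negligible, and so is
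\[
v_{ttt}=R^{-1}X_{ttt}+(R^{-1})'''\vec X+O(\varepsilon\sigma).
\]
Plancherel's theorem gives $\|(\vartheta v)_{tt}\|_{(L)}\le\theta\|\vartheta v\|_{(L)}+C_\theta\|(\vartheta v)_{ttt}\|_{(L)}$. Thus $v_{tt}$ and $u_{tt}=Rv_{tt}+O(\varepsilon\sigma)$ are negligible.

\emph{Step 3: $R''$ is negligible.} Multiply \eqref{dipole} with $l=1$ by $\chi_1(r/L)$, where $\chi_1\ge0$ is a fixed nonzero bump function on $(1,2)$, and integrate in $r$. The coefficient of $R''\omega$ is a nonzero constant independent of $L$. After integrating $\partial_rZ_1$ by parts and using \eqref{Z}, we get
\[
\|R''\|_{L^2(0,T)}\lesssim K+L^{-1/10}\cM+C_L\|u_{tt}\|_{(2L)} .
\]
Now take $L$ large and apply Step~2. In view of \eqref{centri}, this step expresses the radiative damping of the rotation.

\emph{Step 4: $u$ is negligible.} Let now $w=Pv=v+\frac12|v|^2Q$, so that $|u|\lesssim|w|$ and $k(w)=0$. By \eqref{jacobi} and \eqref{ueq},
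\[
\cL w=-PR^{-1}(u_{tt}+R''\vec Q)+O(\varepsilon\sigma),
\]
which is negligible. We claim that for all $\theta>0$ and $L_0$ there is $L$ such that every tangent $w\in H^2_{\rm loc}$ with $k(w)=0$ obeys
\begin{equation}\label{static}
\|w\|^2_{L^2(|r|\le L_0)}\le\theta\Big(\|\rho^{-8/5}w\|_2^2+\int_{1\le|r|\le L}|\partial_r(\rho\,\Pi_0\vec w)|^2\frac{dr}{|r|}\Big)+L\|\cL w\|^2_{L^2(|r|\le L)} .
\end{equation}
If not, normalize the left side to one and let $L\to\infty$. Elliptic estimates yield a nonzero tangent limit $w$ with $\cL w=0$ and $k(w)=0$, for which the bracket is finite with $L=\infty$. Elliptic estimates on dyadic annuli give $w=O(\rho^{1/10})$ and $\nabla w=O(\rho^{-9/10})$, so $\Delta w=O(\rho^{-39/10})$ by \eqref{jacobi}. On each end, $w$ is then the sum of a decaying potential and a harmonic function of sublinear growth. Hence $w=c_\pm+O(\rho^{-1})$ and $\nabla w=O(\rho^{-2})$. Convergence of the integral in the bracket forces $\vec c_\pm=0$, and tangency forces $c_\pm^0=0$. Thus $w$ has finite energy, $q(w)=0$, and $\langle w,e\rangle=0$. By Proposition~\ref{spec} and $k(w)=0$ it vanishes, a contradiction.

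We integrate \eqref{static} in time. Since $\partial_r(\rho\,\Pi_0\vec w)=R^{-1}Z_0+O(\varepsilon\sigma)$, the estimate \eqref{Z} bounds the integral of the bracket by $C\cM^2+C_L(K+\varepsilon\cM)^2$, with $C$ independent of $L$. So $u$ is negligible.

\emph{Step 5: $\cN$ is negligible.} The part of $\cN$ in $|r|\ge L$ is $O(L^{-1/10}\cM)$, so it suffices to treat $\sigma$ for bounded $r$. Sobolev's inequality in $r$ gives $\||u|_N\|_{(\delta)}\lesssim\delta^{1/2}\cM$. In $\delta\le|r|\le L$ we interpolate $|u|_N$ between $|u|_0$ and $|\partial u|_N$. Hence $|u|_N$ is negligible. Equation~\eqref{ueq} gives $u_{rr}=O(\sigma)$, so $u_r$ is negligible by interpolation. The same then holds for $|u_r|_{N-1}$, which lies between $|u_r|_0$ and $|u_r|_N$. Finally, $R^{(k)}$ with $2<k\le N$ is interpolated between $R''$ and $R^{(N+1)}$, and $R^{(N+1)}$ is then handled by \eqref{Rtop}. This completes the proof of Proposition~\ref{main}.

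\smallskip
Under \eqref{H}, a bound on $E_N(t)$ implies a bound on $\|X[t]\|_\cP$. To see this, solve \eqref{ueq} for $u_{rr}$ and argue by induction on the number of $r$-derivatives. The first step is \eqref{nu}. At later steps at most one factor in each product carries the maximal number of $r$-derivatives, and \eqref{sob} applies to the others. Proposition~\ref{main} therefore bounds the solution in $\cP$ in terms of $K$ alone.

\section{Basin of attraction}
In this section we prove the theorem.

\subsection{Corotational solutions and the exterior region}
Let $\psi$ be the angle of $X_*$ and $y=\rho(\psi-U)$. By \eqref{rod} and \eqref{sob}, $|y|\lesssim\rho^{1/2}$ for all $t\ge0$, so
\[
y_{tt}-y_{rr}=-\rho^{-4}y-\rho^{-1}(\sin2\psi-\sin2U)=O(\rho^{-3/2}).
\]
The right side is integrable along characteristics, hence $y_t$ and $y_r$ are bounded. If $\partial_t^iy$ is bounded for $1\le i\le k$, the $k$th time derivative of the right side is $O(\rho^{-2})$. By induction, $\partial_t^{k+1}y$ and $\partial_r\partial_t^ky$ are bounded for every $k$. Thus $X_*$ satisfies \eqref{point}, to every order, uniformly in time.

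The function $\rho\psi_L$ solves a wave equation on the line with the positive integrable potential $2\rho^{-2}+\rho^{-4}$. By one-dimensional scattering theory it is asymptotic in energy to a sum of two outgoing travelling waves. So \eqref{rod} implies, for every $L$,
\begin{equation}\label{outgoing}
\lim_{T_0\to\infty}\ \sup_{t\ge T_0}\int_{|r|\le L+t-T_0}\big(|\partial(X_*-Q)|^2+\rho^{-2}|X_*-Q|^2\big)=0 .
\end{equation}
By interpolation, $X_*$ satisfies \eqref{H} with $R=1$ and $\varepsilon=\varepsilon_0$ for all large $t$. Proposition~\ref{main} now shows that $X_*$ is bounded in $\cP$ for $t\ge0$.

\begin{lem}\label{ext}
For each $B$ there is $L_0$ with the following property. Let two solutions have norm at most $2B$ in $\cP$ at time $t_0$, let $Y$ be their difference, and let $O_t=\{|r|\ge L+t-t_0\}$ with $L\ge L_0$. Then, as long as both solutions exist,
\[
\|\partial Y(t)\|_{L^2(O_t)}\le C\|\partial Y(t_0)\|_{L^2(O_{t_0})},\qquad\|\Box\vec Y(t)\|_{L^2(O_t)}\le C_B(L+t-t_0)^{-3/2}\|\partial Y(t)\|_{L^2(O_t)} .
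\]
\end{lem}

\begin{proof}
While the part of $E_N$ in $O_t$ stays bounded, \eqref{sob} and the equation give \eqref{point} there. In particular $\vec X$ is small and determines $X^0$. Moreover $|\lambda\vec X|_N\le C_B\rho^{-3/2}|\partial X|_N$. The factor $(L+t-t_0)^{-3/2}$ has integral $2L^{-1/2}$, so for large $L$ the energy inequality for $\Gamma^\beta\vec X$ on $O_t$ and a continuity argument show that these bounds persist.

For the difference of $X$ and $\tilde X$ we have $\Box\vec Y=\lambda\vec Y+(\lambda-\tilde\lambda)\vec{\tilde X}$. The second term is bounded by $C_B\rho^{-3/2}|\partial Y|$. For the first we use $|\lambda|\le C_B\rho^{-1}|\partial X|_2$ and apply the first inequality in \eqref{sob} to $Y$. This proves the bound on $\Box\vec Y$. The constraint gives $\|\partial Y^0\|_{L^2(O_t)}\lesssim\|\partial\vec Y\|_{L^2(O_t)}$ in the same way, and the energy inequality completes the proof.
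\end{proof}

\subsection{Trapped solutions}
Choose $B\ge1+\sup_{t\ge0}\|X_*[t]\|_\cP$ so large that Proposition~\ref{main} gives $\|X[t]\|_\cP\le B$ whenever $E_N(0)\le1+\sup_{t\ge0}E_N(X_*)$. We shall take $\eta$ small in terms of $B$, and then $\delta$ small in terms of $B$ and $\eta$. Put $\eta_1=c_1\eta$, where $c_1$ is a small absolute constant, and
\[
L=\delta^{-2},\qquad I_t=\{|r|\le L+t\},\qquad d(t)^2=\|u\|_{I_t}^2+\int_{I_t}|X_t|^2 .
\]
By \eqref{outgoing} we can move the origin of time to a late time $T_0$, so that $X_*$ has $d(t)\le\delta$ for all $t\ge0$. The flow over a finite time is a local homeomorphism of $\cP$, so it is enough to prove the theorem at the new origin.

Let $a=\langle v,e\rangle$, $b=\langle R^{-1}X_t,e\rangle$, and $a_\pm=b\pm\kappa a$. These vectors in $\R^3$ vanish for corotational maps. Adding to $X_1$ the component of $\sum c_ie_i$ orthogonal to $X_0$ changes $h=a_+(0)$ by a linear function of $c$ that is close to the identity. Hence the data near $X_*[0]$ have coordinates $(s,h)$, where $s$ is a datum with $a_+(0)=0$. Fix $s$ within distance $\delta$ of $X_*[0]$, and let $|h|\le\eta_1$. We claim that
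\begin{equation}\label{boot}
\|X[t]\|_\cP\le B\quad\text{and}\quad d(t)\le\eta/2\qquad\text{as long as }|a_+|\le\eta_1 .
\end{equation}

Both bounds hold initially, so by continuity we may assume them with $2B$ and $\eta$ on the right. Then \eqref{H} holds with some $\varepsilon$ that tends to zero with $\eta$. For large $|r|$ this follows from \eqref{point}. For bounded $r$ it follows by interpolation between $d$ and the norm of $\cP$, the time derivatives being computed from the equation. Proposition~\ref{main} then gives the first bound in \eqref{boot}; for $t\le1$ we use continuous dependence instead.

For the second bound, note that $E(X)\le E(X_*)+C_B\delta+C|h|^2$. By Lemma~\ref{ext}, $\partial(X-X_*)$ has norm $O(\delta)$ outside $I_t$. Subtracting the exterior energies and using \eqref{sob}, we obtain
\begin{equation}\label{interior}
E_{I_t}(X)\le E_{I_t}(Q)+C_B\delta+C|h|^2,\qquad\mathrm{tr}_{I_t}(v)\lesssim\delta .
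\end{equation}
An integration by parts and the identity $Q\cdot v=-\frac12|v|^2$ give
\begin{equation}\label{expand}
2E_{I_t}(X)-2E_{I_t}(Q)=\int_{I_t}|X_t|^2+q_{I_t}(v)+O(L^{-1}).
\end{equation}
Since $k(v)=0$ and $|Q\cdot v|\lesssim\varepsilon|v|$, Lemma~\ref{coer} yields $d\le C(|a|+\eta_1)$.

Next we differentiate $a$ and $b$. We have $R^{-1}X_{tt}=(\Delta+\lambda_0)v+\nu(Q+v)$ with $|\nu|\lesssim\varepsilon$, and $(\Delta+\lambda_0)e=\kappa^2e-2(\nabla Q\cdot\nabla e)Q$. With the orthogonality relations of Proposition~\ref{spec}, this gives
\begin{equation}\label{ode}
a_\pm'=\pm\kappa a_\pm+O(\varepsilon d+\delta),
\end{equation}
where $\delta$ accounts for the tail of $e$ outside $I_t$. Therefore $|a_-|\le2\eta_1$ and $d\le C\eta_1$. This proves \eqref{boot} if $c_1$ is small.

Call a solution \emph{trapped} if $|a_+|\le\eta_1$ throughout its lifespan. By \eqref{ode}, $|a_+|$ is strictly increasing when it equals $\eta_1$. Hence the first time $t_1$ at which this happens depends continuously on the data, and the trapped data form a closed set. If no $h$ were trapped, the map $h\mapsto a_+(t_1)$ would retract the ball $|h|\le\eta_1$ onto its boundary, which is impossible. (For this shooting argument see, e.g., \cite{cmm}.) So for each $s$ some $h$ is trapped. Corotational solutions are trapped because $a_+=0$.

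A trapped solution is global and bounded by \eqref{boot}. Proposition~\ref{main} applies to it for every $T$, and together with \eqref{centri} it gives \eqref{decay}. The quantities $|R'|^4$ and $\int_{|r|\le L'}(|u|^2+|\partial u|^2)$, for any $L'$, are integrable in time and have bounded derivatives, so they tend to zero. Interpolation and \eqref{point} then give \eqref{conv}. Thus trapped solutions have property (a).

\subsection{Uniqueness}
Let $X$ and $\tilde X$ have the same $s$ and different $h$. We consider them while both satisfy $|a_+|\le\eta_1$, and write $o(1)$ for quantities that tend to zero with $\eta$. Put $Y=X-\tilde X$ and
\[
\hat a_\pm=\langle R^{-1}(Y_t\pm\kappa Y),e\rangle,\qquad\hat k=k(R^{-1}Y),\qquad\hat E=\|Y_t\|_2^2+q(Y).
\]
Since $e$ is orthogonal to the orbit, $|\hat a_+|\lesssim\eta$. We claim that, for an absolute constant $C_*$,
\begin{equation}\label{cone}
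\|\partial Y\|_2\le C_*|\hat a_+|,\qquad\hat a_+'=\kappa\hat a_++o(1)|\hat a_+| .
\end{equation}

At $t=0$ we have $Y=0$ and $\|Y_t\|_2\lesssim|\hat a_+|=|\hat a_-|$. Assume the first inequality in \eqref{cone} on some interval $[0,t]$. Then $|R-\tilde R|\lesssim C_*\eta$, so $|Y|=o(1)$ and $RQ\cdot Y=\frac12|Y|^2-u\cdot Y=o(1)|Y|$. Let bars denote averages over the two solutions. Then
\[
\Box Y=\bar\lambda Y+(\lambda-\tilde\lambda)\bar X,\qquad\bar X\cdot Y=0,\qquad|\lambda-\tilde\lambda|\lesssim\rho^{-9/10}|\partial Y| .
\]
As in \eqref{ode}, $\hat a_\pm'=\pm\kappa\hat a_\pm+o(1)\|\partial Y\|_2$. By \eqref{H} and Hardy's inequality,
\[
\tfrac12\hat E'=\int\big[(\bar\lambda-\lambda_0)Y\cdot Y_t-(\lambda-\tilde\lambda)\bar X_t\cdot Y\big]=o(1)\|\partial Y\|_2^2 .
\]
Thus $|\hat a_+|$ grows at the rate $\kappa+o(1)$. Integrating, we find $|\hat a_-|\lesssim|\hat a_+|$ and $|\hat E|\lesssim|\hat a_+|^2$, with constants independent of $C_*$ when $\eta$ is small. Lemma~\ref{coer} on $\Sigma$ now gives
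\[
\|Y_t\|_2^2+C_\theta^{-1}\|\nabla Y\|_2^2\le\theta|\hat k|^2+C_\theta|\hat a_+|^2 .
\]
Consequently $|\hat k'|\le C\|Y_t\|_2+o(1)\|\partial Y\|_2\le C\sqrt\theta\,|\hat k|+C_\theta|\hat a_+|$. Fix $\theta$ with $C\sqrt\theta\le\kappa/4$. Since $\hat k(0)=0$, Gronwall's inequality gives $|\hat k|\lesssim|\hat a_+|$. Hence $\|\partial Y\|_2\le C|\hat a_+|$ with $C$ independent of $C_*$. Taking $C_*=2C$ proves \eqref{cone} by continuity.

The exponential growth of $\hat a_+$ is incompatible with $|\hat a_+|\lesssim\eta$ for all times. So exactly one value $h=h(s)$ is trapped. The function $h(s)$ is bounded and has a closed graph, hence it is continuous, and it vanishes at $X_*[0]$. We take for $\cU$ a product neighbourhood on which $|h|<\delta$ and $|h(s)|<\delta$, and for $\cW$ the graph of $h(s)$.

\subsection{Ejected solutions}
It remains to prove (b). Let $X$ be a global solution with data $(s,h)\in\cU\setminus\cW$. Let $\tilde X$ be the trapped solution with the same $s$, and let $t_1$ be the first time at which $X$ has $|a_+|=\eta_1$. For $\tilde X$, \eqref{ode} and the boundedness of $a_+$ imply $a_+=o(\eta)$. By \eqref{cone}, $|\hat a_+(t_1)|$ is therefore comparable to $\eta$. Since $|\hat a_+(0)|\lesssim\delta$, the time $t_1$ is large when $\delta/\eta$ is small.

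Consider any sequence of such pairs with $\eta\to0$ and $\delta/\eta\to0$. By \eqref{cone}, a subsequence of
\[
R(t_1)^{-1}Y(t_1+t)/|\hat a_+(t_1)|
\]
converges weakly in energy, at each $t\le0$, to a tangent solution of $w_{tt}+\cL w=0$ with $\|\partial w\|_2\lesssim e^{\kappa t}$. By the spectral theorem and the normalization, $w=e^{\kappa t}\sum c_ie_i$ with $|c|=1/2\kappa$. The radial equations have integrable potentials, so
\[
\rho\sum c_i\vec e_i=e^{-\kappa r}(\gamma(\omega)+o(1))\quad\text{as }r\to\infty,
\]
and this relation may be differentiated. Here $\gamma$ consists of harmonics of degree at most two. By symmetry its norm is a positive constant independent of the direction of $c$.

Put $\phi=\rho\,\Pi_{\le2}\vec Y$. With $L_0$ from Lemma~\ref{ext} and a large parameter $\tau$, define the outgoing shell
\[
G_t=\{L_0\le r-(t-t_1+\tau)\le L_0+1\}.
\]
Weak lower semicontinuity shows that, if $\eta$ and $\delta/\eta$ are small in terms of $\tau$ and $B$,
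\begin{equation}\label{pulse}
\|(\phi_t-\phi_r)(t_1)\|_{L^2(G_{t_1},\,dr\,d\omega)}\ge c_B\,\eta\,e^{-\kappa\tau},
\end{equation}
where $c_B>0$ does not depend on $\tau$.

On the other hand, $\|\partial Y(t_1-\tau)\|_2\lesssim\eta e^{-\kappa\tau}$ by \eqref{cone}. Apply Lemma~\ref{ext} with $t_0=t_1-\tau$. Together with \eqref{1d} and \eqref{sob} it gives
\[
\|(\partial_t+\partial_r)(\phi_t-\phi_r)\|_{L^2(G_t,\,dr\,d\omega)}\le C_B(t-t_1+\tau)^{-3/2}\eta\,e^{-\kappa\tau}.
\]
The integral of the right side over $t\ge t_1$ is $2C_B\tau^{-1/2}\eta e^{-\kappa\tau}$. We fix $\tau$ in terms of $B$, before choosing $\eta$, so that this is at most half of the right side of \eqref{pulse}. Since $|Y|_0\to0$ on $G_t$, we conclude that
\begin{equation}\label{loss}
\liminf_{t\to\infty}\|\partial Y(t)\|_{L^2(G_t)}\ge c_B'\,\eta>0 .
\end{equation}

The first inequality in \eqref{interior} rests only on conservation of energy and Lemma~\ref{ext}, so it holds for all $t$. It shows that $X$ and $\tilde X$ each have energy at most $E(Q)+C_B\delta$ in $I_t$. Suppose that $X(t_n)$ converges in $L^2_{\rm loc}$ to a point of the orbit. By lower semicontinuity, compact sets then capture an energy arbitrarily close to $E(Q)$. The shell $G_{t_n}\subset I_{t_n}$ leaves every compact set, so it carries energy at most $C_B\delta+o(1)$ as $n\to\infty$. The same holds for $\tilde X$ by (a). For $\delta$ small in terms of $B$ and $\eta$ this contradicts \eqref{loss}. The theorem is proved.

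\section{Spinning harmonic maps}
In the corotational class the orientation of the harmonic map is frozen. On $\cW$, by contrast, arbitrarily small perturbations make it perform any prescribed number of full turns. Take $X_*=Q$, so that no shift of time is needed.

\begin{prop}
Let $A\in so(3)$. For small $\mu>0$, let $X$ be the solution in $\cW$ with data $(Q,\ \mu AQ+\sum h_ie_i)$. Then $h=o(\mu)$ and, for every $\tau>0$,
\[
\sup_{0\le t\le\tau/\mu}|R(t)-e^{\mu tA}|\to0\quad\text{as }\mu\to0 .
\]
\end{prop}

\begin{proof}
Define $d$ with $\Sigma$ in place of $I_t$. Then \eqref{ode} holds without the term $\delta$, and \eqref{expand} becomes
\[
\|X_t\|_2^2+q(v)=\mu^2\|AQ\|_2^2+|h|^2 .
\]
Since $a_+$ is bounded and $a_\pm(0)=h$, \eqref{ode} gives $|h|+|a|\lesssim\varepsilon\sup d$. Lemma~\ref{coer} then yields $\sup d\lesssim\mu$. By interpolation, \eqref{H} holds with $\varepsilon\to0$ as $\mu\to0$. Hence $|h|+|a|=o(\mu)$, and another application of Lemma~\ref{coer} gives $\|X_t\|_2^2\le\mu^2\|AQ\|_2^2+o(\mu^2)$.

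The Noether charge $\langle X_t,AX\rangle=\mu\|AQ\|_2^2$ is conserved. So $W=e^{-\mu tA}X-Q$ satisfies
\[
\|W_t\|_2^2=\|X_t-\mu AX\|_2^2\le\mu^2\big(\|AX\|_2^2-\|AQ\|_2^2+o(1)\big).
\]
We have $\|ARQ\|_2=\|AQ\|_2$. Splitting the integral at $|r|=1/\mu$ gives $|\langle ARQ,Au\rangle|\lesssim\mu^{1/2}(1+\|u\|_2)$. The definition of $R$ gives $|R-e^{\mu tA}|+\|u\|_2\lesssim\|W\|_2$. Therefore $\|W_t\|_2\lesssim\mu(\|W\|_2+o(1))$. As $W(0)=0$, Gronwall's inequality finishes the proof.
\end{proof}

Several questions remain open. We have shown that the angular velocity tends to zero and belongs to $L^4$ in time, but not whether $R(t)$ has a limit. Balancing the rotational energy $|R'|^2$ against the dipole flux $|R'|^4$ suggests $|R'|\sim t^{-1/2}$, in which case the map would turn forever; this is only a heuristic. We also do not know whether ejected solutions blow up. Finally, the theorem is restricted to degree one. In higher degrees $\sin U$ changes sign, and the argument of Section~III no longer excludes additional zero modes.

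\end{document}
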